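\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum computing up to the Ising critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the onset of spin order can be the exact boundary between classical and quantum computation in a system at thermal equilibrium. The system is a square lattice Ising model whose sites carry a fixed number of additional qubits. Its interactions are translation invariant and couple pairs of neighbouring sites, and its critical temperature $T_c$ is Onsager's. At every $T\le T_c$, measurements inside single sites perform any quantum computation with arbitrarily small error and polynomial overhead. At every $T>T_c$, all such protocols can be simulated classically in polynomial time. The order parameter need not be close to saturation, and at $T_c$ it is zero. The main step is a fault tolerance threshold on Ising spin clusters that does not depend on the correlation length. It exists because the four-arm exponent of the critical clusters is larger than two.
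\end{abstract}

\maketitle

A system in equilibrium with a heat bath contains a finite density of excitations, each of which can spoil a quantum computation. De Pasquale and Giampaolo \cite{dPG} proposed that spontaneous symmetry breaking can make such a system useful nevertheless. For the Ising model they found, to first order in the inverse dimension, a decoherence rate that is small when the magnetization is close to saturation. This leaves open whether arbitrarily long computations are possible, and what happens near the critical point, where the magnetization is small. We answer both questions for an Ising model with extra qubits on its sites. Its equilibrium state supports universal quantum computation at all temperatures up to and including the critical one. At all higher temperatures it is classically simulable.

Thermal states are known to support measurement-based computation, or long-range entanglement, at low enough temperature \cite{RBH,Barrett,Li,Wei,HK}. Barrett \emph{et al.} \cite{Barrett} also found a classical regime at high temperature, but their bounds on the two regimes do not meet and their model has no thermodynamic transition. The closest work is that of Fujii \emph{et al.} \cite{Fujii}, who coupled cluster state stabilizers by an Ising interaction. In three dimensions they identified the threshold of optimal decoding with $T_c$, using the singularity of the internal energy on the Nishimori line. That argument gives neither an efficient decoder up to $T_c$ nor a classical simulation above it. In two dimensions they found the gates unreliable just below $T_c$. To our knowledge, no earlier work proves that the universal and the simulable regimes meet at a thermal phase transition.

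The Gibbs state of the bare Ising model is diagonal, so it holds no entanglement for local measurements to use. We therefore keep a spin $\sigma_u=\pm1$ at each site $u\in\mathbb Z^2$ and attach $m$ pairs of qubits to every bond $uv$. One qubit of each pair belongs to $u$ and the other to $v$. In units of the Ising coupling,
\begin{equation}
H=-\sum_{\langle uv\rangle}\sigma_u\sigma_v
-K\sum_{\langle uv\rangle}\sum_{\alpha=1}^{m}
\left[\frac{1+\sigma_u\sigma_v}{2}\,(\tau^x_u\tau^x_v+\tau^z_u\tau^z_v)
+\frac{1-\sigma_u\sigma_v}{2}\,(\tau^z_u+\tau^z_v)\right]_\alpha ,
\label{H}
\end{equation}
where the Pauli operators $\tau$ act on pair $\alpha$ of the bond $uv$. The bond terms commute, and $H$ is symmetric under the global flip $\sigma\to-\sigma$.

Call a bond \emph{open} if its spins agree and \emph{closed} otherwise. In both cases each pair has the energies $-2K,0,0,2K$. Tracing out the pairs thus leaves exactly the Ising model, with its transition at $\beta_c=1/T_c=\frac12\ln(1+\sqrt2)$ \cite{Onsager}. In equilibrium, $\sigma$ follows an Ising Gibbs measure $\mu_\beta$, and the pairs are independent given $\sigma$. On a closed bond they are in product states. On an open bond they are Bell pairs with independent bit and phase flips, each of probability $1/(1+e^{2\beta K})$. We only use events that are \emph{even}, i.e.\ invariant under the global flip. Their probabilities are the same in all infinite-volume Gibbs measures \cite{Aizenman}.

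A \emph{protocol} is a sequence of impulsive operations, each acting on a single site. A polynomial-time classical computer chooses each operation from the earlier outcomes. The bath is disconnected while the protocol runs, but the interaction may stay on. For integer $K$ the evolution has period $2\pi$, and we act at multiples of the period, as in \cite{Li}.

\medskip\noindent\textbf{Theorem.} \emph{There are constants $m_0$ and $K_0$ such that the following holds for all $m\ge m_0$ and $K\ge K_0$.}

(i) \emph{Let $T\le T_c$. For every quantum circuit of size $n$ and every $\delta>0$, a protocol on a window of side ${\rm poly}(n/\delta)$ of the equilibrium state reproduces the output distribution within total variation distance $\delta$. It uses only projective measurements of at most four qubits of one site, and it measures no qubit twice.}

(ii) \emph{Let $T>T_c$. Every protocol with ${\rm poly}(N)$ steps on a window of side $N$ can be simulated within total variation distance $\delta$ by a randomized classical algorithm in time ${\rm poly}(N/\delta)$.}

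\medskip\noindent The polynomials may depend on $T$. The constants $m_0$ and $K_0$ do not.

We first dispose of the disordered phase, by the percolation method of \cite{Browne,Barrett}. Higuchi \cite{Higuchi} proved that for $T>T_c$ two sites are joined by open bonds with a probability that decays exponentially in their distance. With probability at least $1-\delta/2$, all open clusters in the window therefore have diameter $O(\log(N/\delta))$. The spins in the window can be sampled within error $\delta/4$ in polynomial time. One adds a logarithmic margin, which suffices by exponential mixing, and applies the algorithm of \cite{RW}.

Given $\sigma$, the state is a product over clusters. The probability of any history of outcomes is the expectation of a product of positive single-site operators, so it factorizes over clusters. Each factor is a tensor network with bond dimension $4^m$ in a square of side $O(\log(N/\delta))$. It can be contracted row by row in polynomial time \cite{MS}. Sampling the outcomes one at a time proves (ii).

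For $T\le T_c$ the protocol first reads the spins, which does not disturb the pairs. It then places each gate of a circuit at a site, and each wire on a walk along open bonds. Every step of a walk uses its own Bell pair. A qubit is teleported along the walk by Bell measurements at the intermediate sites. A one-qubit or two-qubit gate is performed by measuring the incoming and outgoing halves in the Bell basis, rotated by the gate and by the pending Pauli corrections \cite{GC}. Preparation and readout are measurements of one half. The thermal state then acts as independent Pauli noise on the wires.

To remove this noise we use one step of the threshold theorem. A \emph{location} is a preparation, a measurement, an identity, or a one-qubit or two-qubit gate from a fixed universal set. It may be controlled by earlier outcomes, but its wires are fixed. A circuit has \emph{noise rate} $\epsilon$ if any $r$ given locations are all faulty with probability at most $\epsilon^r$, the faults being otherwise arbitrary. Encoding in the seven-qubit code replaces each location by a gadget of at most $g$ locations. Wires run only inside a gadget or between gadgets of adjacent locations. The level reduction theorem \cite{AGP} states that the encoded circuit at rate $\epsilon$ is equivalent to the original circuit at rate $A\epsilon^2$. Here $g$ and $A\ge1$ are absolute constants.

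The difficulty is to lay out a concatenated circuit using at most $m$ pairs per bond. On a full lattice this is standard \cite{Gottesman}. The spin clusters percolate throughout the ordered phase \cite{Coniglio}, but near $T_c$ they are fractals with holes of all sizes up to the correlation length. We show that they rarely have bottlenecks. Hence wires can avoid sparse obstacles on every scale, and by giving different wires different artificial obstacles we can spread them apart. The hierarchy of obstacles is in the spirit of G\'acs \cite{Gacs}, and the artificial ones form a fractal percolation \cite{CCD}. That moderate dilution of Ising clusters does not shift their threshold goes back to Coniglio and Klein \cite{CK}. Four-arm estimates were used to control impurities in Bernoulli percolation in \cite{BN}.

Distances are taken in the maximum norm, and $B(x,r)$ is the box of radius $r$ around $x$. ``Connected'' always means connected by open bonds. The \emph{clusters} of a region are its connected components. Write $\Delta=\beta-\beta_c$ and $\mu_c=\mu_{\beta_c}$. We need five known facts about the Ising model and its Fortuin--Kasteleyn (FK) representation \cite{Grimmett}.

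(F1) Under $\mu_c$, conditioning on all spins outside $B(x,2r)$ changes the probability of an event in $B(x,r)$ by at most a constant factor $C_1$, in either direction. Indeed, the FKG inequality bounds the factor by a power of $Z_{++}/Z_{+-}$, the ratio of partition functions of the annulus with equal and with opposite boundary spins. Its inverse is the probability that the wired FK model does not cross the annulus, which is bounded below \cite{DHN}.

(F2) Let $\mathcal A(x;r,r')$ be the event that two distinct clusters of $B(x,r')\setminus B(x,r)$, \emph{of the same sign}, both cross this annulus. By planar duality it forces four alternating arms, those of the opposite sign being allowed diagonal steps. The four-arm probability at criticality is $(r/r')^{21/8+o(1)}$ \cite{Wu,KSL}. Therefore
\begin{equation}
\mu_c\big(\mathcal A(x;r,r')\big)\le C_2\,(r/r')^{5/2},\qquad 1\le r<r'.
\label{arms}
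\end{equation}

(F3) Let $\Delta>0$. Two even events separated by a horizontal or vertical strip of width $r$ have covariance at most $e^{-2\Delta r}$. Two given dual sites at distance $r$ are joined by a domain wall with probability at most $e^{-2\Delta r}$. To see this, let $\beta^*<\beta_c$ be the dual of $\beta$, so that $2(\beta-\beta^*)\ge2\Delta$. This quantity bounds from below the gap of the transfer matrix in the even sector \cite{SML}, which gives the first statement. It is also the inverse correlation length at $\beta^*$ \cite{MW}. This gives the second, since domain walls lie in the dual FK configuration, whose connection probability is the two-point function at $\beta^*$.

(F4) The pressure $\psi(\beta)$ is continuously differentiable, and $\psi''(\beta_c+\Delta)\le C\ln(1/\Delta)$ for small $\Delta>0$ \cite{Onsager}.

(F5) For $\beta\ge\beta_c$, the box $B(x,r)$ contains a connected set of diameter $2r$ with probability at least $1/2$. This follows from self-duality and monotonicity of the FK model.

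\medskip
We now define the obstacles. Let $M\ge4000$ be a multiple of $20$, to be fixed below. Level $l\ge0$ has the scale $L_l=M^l$ and the lattice $\mathbb L_l=L_l\mathbb Z^2$. For a set of obstacles $D\subset\mathbb L_l$, the renormalized set $RD$ consists of those $z\in\mathbb L_{l+1}$ for which $D\cap B(z,2L_{l+1})$ contains
\begin{equation}
\begin{array}{l}
\text{two points more than $50L_l$ apart, or}\\
\text{a point $x$ for which $\mathcal A(x;100L_l,L_{l+1}/20)$ occurs.}
\end{array}
\label{R}
\end{equation}
An obstacle is thus forgotten unless it has a companion or sits in a bottleneck. The forgotten ones can be bypassed.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $i<j$, and let the sets $D_l\subset\mathbb L_l$ satisfy $D_{l+1}\supseteq RD_l$ for $i\le l<j$. Let $X$ be a finite connected set with diameter at least $L_j$ and distance more than $L_j$ from $D_j$. Then there is a connected set $X'$, the detour of $X$, such that}

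(a) \emph{every site of either set is within $L_j/9$ of the other set;}

(b) \emph{$X'$ is at distance more than $L_i$ from $D_i$, and more than $8L_l/9$ from each $D_l$;}

(c) \emph{$X'$ meets every connected subset of $X$ of diameter at least $L_j$.}

\medskip\noindent\emph{Proof.} Consider one step, from level $l+1$ to level $l$. Put $L=L_{l+1}$, $\lambda=L/20$ and $D=D_l$. Choose a maximal set $F$ of points of $D$ that lie within $L/2$ of $X$ and are more than $50L_l$ apart. Each $x\in F$ is within $L$ of a point $z\in\mathbb L_{l+1}$ that is within $L/2$ of $X$, and so $z\notin RD$. By (\ref{R}), the points of $F$ are more than $L$ apart and none has the arm event.

Call $B(x,100L_l)$ the \emph{core} of $x\in F$, and call $x$ \emph{active} if $X$ meets its core. In that case $X$ crosses the annulus between the core and $B(x,\lambda)$. Exactly one crossing cluster $C_x$ of this annulus has the sign of $X$. Remove the active cores from $X$ and add the clusters $C_x$, obtaining a set $X''$. Let $O$ be the part of $X$ outside the boxes $B(x,\lambda)$ with $x$ active. It is not empty.

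Take a path in $X$ between two sites of $O$. During a visit to an active box $B(x,\lambda)$ that touches the core, the path crosses the annulus on its way in and on its way out. Both crossings lie in $C_x$, so the part between them can be replaced by a path in $C_x$. A path from $O$ to the core of $x$ reaches $C_x$ in the same way. Hence $O$ and all the $C_x$ lie in one component of $X''$, which we take as $X'$.

Every site of $X$ or $X'$ is within $2\lambda=L/10$ of the other set. Suppose a site of $X'$ were within $L_l$ of a point of $D$. That point would be within $L/2$ of $X$, hence within $50L_l$ of $F$, and the site would lie in a core. But $X''$ meets no core. So $X'$ is at distance more than $L_l$ from $D$.

Finally, let $V\subset X$ be connected with diameter at least $L$. Either $V\subset O$, or $V$ contains a path from an active box $B(x,\lambda)$ to distance $L/2$ from $x$. In both cases $V\cap O$ contains a connected set of diameter at least $L_l$.

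These properties allow the step to be repeated down to level $i$, and they give (c). The steps from level $l$ downwards move the set by at most $\sum_{l'\le l}L_{l'}/10\le L_l/9$, which gives (a) and (b). \hfill$\square$

\medskip
Next we show that the obstacles stay sparse. They will depend on the spins and on independent random labels attached to the points of the lattices $\mathbb L_l$. A random set $D\subset\mathbb L_l$ is \emph{local} if each event $x\in D$ is even and is determined by the spins and labels in $B(x,14L_l)$. Its \emph{density} is $p(D)=\sup_x\Pr(x\in D)$. If $D$ is local, the event $z\in RD$ is determined within $B(z,3L_{l+1})$, so $RD$ is local too. We also need the local set $\mathcal N_l$ of \emph{crowded} points. These are the $z\in\mathbb L_l$ such that more than $\nu$ clusters of $B(z,3L_l)$ join $B(z,L_l)$ to the boundary of $B(z,3L_l)$.

Put $\kappa=10^{-4}$. For a small constant $\Delta_0$ and for $\Delta>0$, put
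\begin{equation}
\Lambda=\Delta_1^{-1}\ln^2(1/\Delta_1),\qquad \Delta_1=\min(\Delta,\Delta_0).
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{One can fix $M$, an integer $1/\theta\ge4$ and an integer $\nu\ge9$ so that the following holds for all small enough $\Delta_0$. Let $D\subset\mathbb L_l$ be local with $p(D)\le2\theta$.}

(a) \emph{At $\beta_c$, we have $p(RD)\le\kappa\,p(D)$ and $p(\mathcal N_l)\le\theta$.}

(b) \emph{For $\beta>\beta_c$ and $L_l\ge\Lambda$, we have $p(RD)\le2\kappa\theta$ and $p(\mathcal N_l)\le\theta$.}

\medskip\noindent\emph{Proof.} The box in (\ref{R}) contains at most $25M^2$ points of $\mathbb L_l$. The two events in either alternative of (\ref{R}) are far enough apart for (F1), and they involve disjoint labels. Applying (F1) at fixed labels and then averaging, we obtain at $\beta_c$, with $p=p(D)$,
\begin{equation}
p(RD)\le C_1(25M^2)^2p^2+25M^2\,C_1C_2\,(2000/M)^{5/2}\,p .
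\label{flow}
\end{equation}
The coefficient of the linear term is $O(M^{-1/2})$. This is where the exponent in (\ref{arms}) must exceed two. Fix $M$ so that this coefficient is at most $\kappa/2$. Then fix $\theta$ so that $2\theta C_1(25M^2)^2\le\kappa/2$. This gives the first part of (a).

For $\mathcal N_l$, fix a small $u>0$ and take $\nu\ge40/u^2$. If $L=L_l<1/u$, the box $B(z,L)$ has fewer than $\nu$ sites, and no point is crowded. Otherwise cover the sites at distance $2L$ from $z$ by at most $20/u$ boxes $B(x,\lceil uL\rceil)$ centred on such sites. If $z$ is crowded, two clusters of the same sign meet one of these boxes, and $\mathcal A(x;\lceil uL\rceil,L)$ occurs. So $p(\mathcal N_l)\le(20/u)\,C_2(2u)^{5/2}$, which is at most $\theta$ for small $u$.

For (b), note that the arm event in (\ref{R}) and the event of being crowded both force a domain wall of diameter at least $L_l$ nearby. By the two parts of (F3),
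\begin{equation}
p(RD)\le(25M^2)^2p^2+C_ML_l^4e^{-2\Delta L_l},\qquad
p(\mathcal N_l)\le C_ML_l^4e^{-2\Delta L_l},
\end{equation}
where $C_M$ depends only on $M$. The term in $p^2$ is at most $\kappa\theta$. So is the exponential term, for all $L_l\ge\Lambda$, once $\Delta_0$ is small. \hfill$\square$

\medskip
We group the levels into \emph{stages}. A stage has a base level $i$ and a top level $j$. It turns a set $G_i\subset\mathbb L_i$ of \emph{bad} points into a set $G_j\subset\mathbb L_j$, starting from $G_0=\emptyset$. Fix an integer $s$ with
\begin{equation}
(1-\theta)^s\le\frac{1}{52900\,\nu g}.
\label{s}
\end{equation}
An \emph{ordinary} stage has $j=i+s+1$. Every point of $\mathbb L_l$ with $i<l<j$ receives an independent uniform label in $\{1,\dots,1/\theta\}$. The points with label $1$ form the set $\zeta_l$ of artificial obstacles, and $\zeta_j=\emptyset$. A \emph{plain} stage may have any length, and all its $\zeta_l$ are empty. In both cases we put
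\begin{equation}
D_i=G_i\cup\mathcal N_i,\qquad D_l=RD_{l-1}\cup\zeta_l\quad(i<l\le j).
\label{chain}
\end{equation}

A \emph{pattern} at $z\in\mathbb L_j$ is a choice of the labels of the stage in $B(z,14L_j)$. The number $P$ of patterns is a constant for an ordinary stage, and is $1$ for a plain stage. A pattern is \emph{admissible} if $D_j\cap B(z,11L_j)=\emptyset$. This depends on no other labels. Let $G_j$ be the set of $z$ at which fewer than half of the patterns are admissible. It is local and depends only on the spins. The box $B(z,11L_j)$ contains $529$ points of $\mathbb L_j$, so Markov's inequality gives
\begin{equation}
p(G_j)\le1058\,p(D_j).
\label{markov}
\end{equation}

At $\beta_c$ all stages are ordinary. For $\beta>\beta_c$ there is one plain stage, from a level $i_*$ to a level $j_*$, and all the others are ordinary. Its task is to bridge the scales around the correlation length, where neither part of Lemma 2 applies. Let $j_*$ be the first level with $L_{j_*}\ge\Lambda$. If $\Delta>\Delta_0$, take $i_*=0$. If $\Delta\le\Delta_0$, let $h$ be the last level with $L_h\le1/(\Delta\ln(1/\Delta))$, and let $i_*$ be the largest multiple of $s+1$ not exceeding $h/2$. In both cases there are $k_*=i_*/(s+1)$ ordinary stages below the plain one. For small $\Delta_0$ we have
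\begin{equation}
j_*\le C_3(k_*+1),
\label{length}
\end{equation}
with $C_3$ independent of $\beta$.

\medskip\noindent\textbf{Lemma 3.} \emph{Fix $\Delta_0$ small enough. At $\beta_c$, the top level $j$ of every stage satisfies $p(G_j)\le\theta$. For $\beta>\beta_c$ the same holds for every top level $j\ge j_*$.}

\medskip\noindent\emph{Proof.} Consider an ordinary stage with $p(G_i)\le\theta$, at levels where Lemma 2 applies. Then $p(D_i)\le2\theta$, and by induction $p(D_l)\le2\kappa\theta+\theta\le2\theta$ for $i<l<j$. At the top $p(D_j)\le2\kappa\theta$, so (\ref{markov}) gives $p(G_j)\le\theta$. This settles $\beta=\beta_c$. For $\beta>\beta_c$ it remains to show that $p(G_{j_*})\le\theta$.

If $\Delta>\Delta_0$, then $G_0=\mathcal N_0=\emptyset$, and so $G_{j_*}=\emptyset$. Let therefore $\Delta\le\Delta_0$. The event $E=\{x\in D_h\}$ in the plain stage depends only on the spins, and we first estimate it at $\beta_c$. The previous paragraph and Lemma 2(a) give
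\begin{equation}
\mu_c(E)\le2\theta\kappa^{h-i_*}\le\kappa^{h/2}.
\end{equation}

To pass to $\beta$, tile a large torus by $w$ reflected copies of the block $B(x,30L_h)$, with an even number of blocks in each direction. Let $\bar E$ be the event that the reflected copy of $E$ occurs in every block. Denote the torus measure and partition function by $\tilde\mu_\beta$ and $Z(\beta)$. The chessboard estimate \cite{FILS} states that $\tilde\mu_\beta(E)^w\le\tilde\mu_\beta(\bar E)$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\tilde\mu_\beta(E)^{2w}\le\tilde\mu_{\beta_c}(\bar E)\,
\frac{Z(\beta_c+2\Delta)\,Z(\beta_c)}{Z(\beta_c+\Delta)^2}.
\end{equation}
Given the spins on the block boundaries, the blocks are independent. Hence (F1) gives $\tilde\mu_{\beta_c}(\bar E)\le(C_1\mu_c(E))^w$. Taking the $w$-th root and letting the torus grow, we find
\begin{equation}
\mu_\beta(E)^2\le C_1\,\mu_c(E)\,
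\exp\Big\{(60L_h)^2\big[\psi(\beta_c+2\Delta)-2\psi(\beta_c+\Delta)+\psi(\beta_c)\big]\Big\}.
\end{equation}
By (F4) the square bracket is $O(\Delta^2\ln(1/\Delta))$. By the choice of $h$ the exponent is bounded. So under $\mu_\beta$ we have $p(D_h)\le C\kappa^{h/4}$.

For the remaining levels we use only the union bound $p(RD)\le25M^2p(D)$. It yields
\begin{equation}
p(G_{j_*})\le1058\,C\,(25M^2)^{j_*-h}\,\kappa^{h/4}.
\end{equation}
As $\Delta\to0$, the level $h$ grows like $\ln(1/\Delta)$, while $j_*-h=O(\ln\ln(1/\Delta))$. The right side therefore tends to zero, and it is at most $\theta$ if $\Delta_0$ is small. \hfill$\square$

\medskip
We can now lay out the circuit. View it as a graph of degree at most four, whose vertices are locations and whose edges are wires. A \emph{layout at level $j$} assigns to each vertex $v$ a \emph{home} $z_v\in\mathbb L_j\setminus G_j$ and a connected set $X_v\subset B(z_v,3L_j)$ of diameter at least $2L_j$. The sets of adjacent vertices must intersect. The \emph{load} is the largest number of vertices with the same home. The next lemma is deterministic.

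\medskip\noindent\textbf{Lemma 4.} \emph{Consider a stage from level $i$ to level $j$, and a circuit with a layout of load $q$ at level $j$. Encode the circuit once if the stage is ordinary, and leave it unchanged if the stage is plain. After inserting at most $S=529\,\nu M^{2(j-i)}$ identities in each wire, the resulting circuit has a layout at level $i$ whose load $q'$ satisfies}
\begin{equation}
q'\le\frac{q+Q}{2}\quad\text{(ordinary stage)},\qquad
q'\le2645\,\nu\,(10q+1)\quad\text{(plain stage)}.
\label{load}
\end{equation}
\emph{Here $Q=5290\,\nu P$, with $P$ the number of patterns in an ordinary stage.}

\medskip\noindent\emph{Proof.} Put $\eta=(1-\theta)^s$ for an ordinary stage. For a plain stage read $\eta=g=P=1$ in what follows. Call the vertices and edges of the new circuit, before identities are inserted, its \emph{elements}. A new vertex inherits the home of its parent location, and an edge takes the home of one of its ends. Each home then has at most $5gq$ elements. Since a home is not bad, it has at least $P/2$ admissible patterns. Deal these to its elements in cyclic order, so that each pattern is given to at most $10gq/P+1$ elements.

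For a new vertex $a$ with parent $v$, let $Y_a$ be the detour of $X_v$ for the sets (\ref{chain}), computed with the pattern of $a$. By Lemma 1, $Y_a$ meets $X_v$ and has diameter at least $L_j$. For an edge $e=ab$ with parents $v$ and $v'$, which are equal or adjacent, the set $X_v\cup X_{v'}\cup Y_a\cup Y_b$ is connected. It lies within $(9+1/9)L_j$ of the home of $e$, so Lemma 1 applies to it with the pattern of $e$. Let $Y_e$ be its detour. By part (c), $Y_e$ meets both $Y_a$ and $Y_b$. All the sets $Y$ lie within $10L_j$ of their homes, and at distance more than $L_i$ from $D_i$.

These sets are spread out. Fix $z'\in\mathbb L_i$, and say that an element \emph{visits} $z'$ if its set $Y$ meets $B(z',L_i/2)$. In an ordinary stage, let $x_l$ be a point of $\mathbb L_l$ nearest to $z'$, for each of the $s$ levels $i<l<j$. If the pattern of an element puts an artificial obstacle at some $x_l$, then by Lemma 1(b) the element does not visit $z'$. Only $\eta P$ patterns have no obstacle at any of the $x_l$. Visitors come from at most $529$ homes, so in either kind of stage their number is at most
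\begin{equation}
529\,(10\eta gq+P).
\label{visits}
\end{equation}

It remains to cut the sets into pieces of size $L_i$. For a site $y$ in one of the sets $Y$, let $z(y)$ be a nearest point of $\mathbb L_i$. The \emph{tile} of $y$ is the cluster of $y$ in $B(z(y),3L_i)$, with home $z(y)$. Since $z(y)\notin D_i$, this home is neither bad nor crowded. The tile reaches the boundary of its box, because $Y$ is larger than the box. So its diameter is at least $2L_i$, and each home has at most $\nu$ different tiles. The tiles of two sites joined by an open bond intersect.

Choose $y_a\in Y_a$ for every vertex $a$, and assign to $a$ the tile of $y_a$. For an edge $e=ab$, follow an open path from $y_a$ to $y_b$ in $Y_a\cup Y_e\cup Y_b$. List the tiles of its sites, with their homes, and erase loops from the list. Insert in $e$ one identity for each remaining tile. This is a layout at level $i$. The homes used by $e$ lie within $11L_j$ of its old home, so $e$ receives at most $S$ identities.

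Each edge places at most $\nu$ identities at a given home $z'$, and only if the edge or one of its ends visits $z'$. Each visitor therefore accounts for at most $4\nu+1\le5\nu$ vertices there. With (\ref{visits}) this gives $q'\le2645\,\nu\,(10\eta gq+P)$, and (\ref{load}) follows from (\ref{s}). \hfill$\square$

\medskip
We now prove (i). Let the circuit have $n$ locations, and take $k=\log_2(n/\delta)+O(1)$ with $2^k\ge n$. Let $j$ be the top level of the $k$-th ordinary stage above the plain stage, or of the $k$-th stage if $\beta=\beta_c$. At fixed $T$, the scale $L=L_j$ is polynomial in $n/\delta$.

Call $z\in\mathbb L_j$ \emph{usable} if $z\notin G_j$ and $B(z,L)$ contains a connected set of diameter $2L$. By Lemma 3 and (F5), this has probability at least $1/4$. Examine $t$ points spaced $100L$ apart on a horizontal line. At $\beta_c$, (F1) shows that none is usable with probability at most $(1-1/(4C_1))^t$. For $\beta>\beta_c$, (F3) gives the bound $(3/4)^t+te^{-2\Delta L}$, and $2\Delta L\ge2^k$. With $t=O(\ln(1/\delta))$, a usable point exists with probability at least $1-\delta/2$.

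Give all $n$ locations this point as home, and the same connected set. This is a layout of load $n$. Apply Lemma 4 stage by stage, down to level $0$. The first $k$ stages reduce the load to at most $Q+1$. The plain stage raises it to at most $q_0=2645\,\nu\,(10Q+11)$, and the remaining stages keep it at most $q_0$. This bound depends on neither $n$ nor $T$. The whole construction stays within $O(L)$ of the usable point. It takes polynomial time, since it consists of cluster searches for a bounded number of patterns at each point.

At level $0$ every set $X_v$ lies in a box of $49$ sites. Place each location at a site of its set. Route each wire $vv'$ along a simple open path in $X_v\cup X_{v'}$. If its two ends coincide, route it across one open bond of $X_v$ and back. A wire then has fewer than $100$ steps, and a bond is used at most $49q_0\cdot4\cdot2$ times. Hence $m_0=400q_0$ pairs per bond suffice. Attribute the errors on a wire to the location at its end. The physical circuit then has noise rate
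\begin{equation}
\epsilon_0\le400\,e^{-2\beta K}\le400\,e^{-2\beta_cK}.
\end{equation}

Finally we follow the noise back up through the stages. Merging the inserted identities with the next location multiplies the rate by at most $2S+1\le3S$. By level reduction, an ordinary stage thus maps $\epsilon$ to $A(3S\epsilon)^2$. With $\gamma=9AS^2$, where $S$ has its value for an ordinary stage, this reads
\begin{equation}
\gamma\epsilon\ \longmapsto\ (\gamma\epsilon)^2 .
\end{equation}
By (\ref{length}), the plain stage multiplies the rate by at most $C_4^{k_*+1}\le C_4^{2^{k_*}}$, with $C_4\ge1$ independent of $\beta$. Choose $K_0$ so that $\gamma\epsilon_0\le1/(2C_4)$. After the first $k_*$ ordinary stages and the plain stage,
\begin{equation}
\gamma\epsilon\le(C_4\gamma\epsilon_0)^{2^{k_*}}\le\tfrac12 .
\end{equation}
At $\beta_c$ the bound $\gamma\epsilon\le\frac12$ holds from the start. The last $k$ stages bring the rate down to $2^{-2^k}$. The original circuit is therefore simulated with error at most
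\begin{equation}
n\,2^{-2^k}\le\delta/2 .
\end{equation}
Adding the probability that no point is usable completes the proof of the Theorem.

\medskip
To summarize, we have determined at every temperature the computing power of the equilibrium state of (\ref{H}). Two points go beyond the proposal of \cite{dPG} and the later work on thermal resource states.

a) The range of universal quantum computation is exactly the spin ordered phase together with its critical point. Both sides of this boundary are proved, with efficient classical control, in two dimensions and with interactions between pairs of neighbouring sites.

b) Suppressing decoherence does not require a saturated order parameter. The error can be made arbitrarily small at any fixed $T\le T_c$, with a noise threshold that is the same for all these temperatures. It holds even at $T_c$, where the magnetization vanishes and there is no infinite cluster.

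The result concerns the decorated model, not the bare Ising spins. Its constants $m_0$ and $K_0$ are very large, and we have not tried to optimize them. It remains open whether the same sharp transition occurs with only a few qubits per site, or for other continuous transitions.

\end{document}
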